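\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{ques}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\D}{\mathrm D}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}

\title[Derived equivalence and cobordism modulo flops]{Derived equivalent varieties which are cobordant modulo flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

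\begin{document}

\begin{abstract}
Derived equivalent varieties need not be birational. We prove that, in every dimension $n$, they still have the same complex elliptic genus if $c_1^{n-1}\neq0$, if the Kodaira dimension is at least $n-1$, or if the Albanese dimension is $n$. They are then rationally cobordant modulo flops. The same holds for every relative equivalence of genus one fibrations, whatever the singular fibres.
\end{abstract}

\maketitle

\section*{Introduction}

Bondal and Orlov \cite{BO} predicted that flops preserve derived categories. In the other direction, a derived equivalence need not come from any birational map. This happens for Abelian varieties, for elliptic fibrations and for hyperk\"ahler varieties \cite{ADM}. Meachan, Mongardi and Yoshioka \cite{MMY} showed that it happens even for Hilbert schemes of points on K3 surfaces. One would like to know how much of the converse can be saved. The Hilbert schemes in \cite{MMY} are deformation equivalent, so no Chern number tells them apart. This suggests looking for a converse in the cobordism ring, where the effect of flops is completely understood.

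\subsection*{A coarser notion of equivalence}

In this article $X$ and $Y$ are smooth connected complex projective varieties of dimension $n$. They are \emph{D-equivalent} if their bounded derived categories $\D(X)$ and $\D(Y)$ are equivalent. They are \emph{K-equivalent} if $K_X$ and $K_Y$ agree on a common resolution. We call them \emph{C-equivalent} if $[X]-[Y]\in MU_*\otimes\Q$ is a linear combination of differences of varieties related by a classical flop, that is, by a family of Atiyah flops.

Let $\theta(z)=\theta(z,\tau)$ be the odd Jacobi theta function, and let $x_i$ be the Chern roots of $X$. The \emph{complex elliptic genus} is
\[
\Ell(X)=\int_X\prod_{i=1}^n x_i\,\frac{\theta'(0)\,\theta(x_i+z)}{\theta(x_i)\,\theta(z)}.
\]
Totaro \cite[Theorem 4.1]{Tot} proved that $X$ and $Y$ are C-equivalent if and only if $\Ell(X)=\Ell(Y)$.\footnote{Totaro allows an extra factor $e^{kx_i}$. This replaces the linear coefficient $\theta'(z)/\theta(z)$ of the logarithm of the characteristic series by a free variable. It gives no further Chern numbers, because the other coefficients are elliptic functions of $z$, over which $\theta'/\theta$ is transcendental.} Borisov--Libgober \cite{BL1} and Wang \cite{Wang} proved that K-equivalence preserves $\Ell$. So the situation is as follows.
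\[
\xymatrix{\mathrm K\ar@{=>}[r]&\mathrm C&\mathrm D\ar@{==>}[l]_-{?}}
\]

\begin{ques}
Are D-equivalent varieties C-equivalent?
\end{ques}

The answer is yes when $\pm K_X$ is big, since then $\mathrm D\Rightarrow\mathrm K$ by Kawamata \cite{Kaw}. We go beyond the range in which that implication holds.

\begin{thmA}
Let $\Phi:\D(X)\to\D(Y)$ be an equivalence. Then $X$ and $Y$ are C-equivalent in each of the following cases:
\begin{enumerate}
\item[(i)] $c_1(X)^{n-1}\ne0$ in $H^*(X,\Q)$;
\item[(ii)] $K_X$ or $-K_X$ has Iitaka dimension at least $n-1$;
\item[(iii)] $X$ and $Y$ map onto a variety $T$ of dimension $n-1$, and the kernel of $\Phi$ is supported on $X\times_TY$;
\item[(iv)] $X$ has maximal Albanese dimension.
\end{enumerate}
\end{thmA}

Case (iii) includes the relative Fourier--Mukai partners of elliptic Calabi--Yau varieties, as in \cite{BM}, in any dimension. Nothing is assumed about flatness, sections or multiple fibres. As a statement about Chern numbers, the theorem is optimal.

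\begin{corB}
A rational linear combination of Chern numbers agrees on all the pairs in Theorem A if and only if it factors through $\Ell$. Moreover, $c_1^n$ and $c_1^{n-2}c_2$ agree on all D-equivalent pairs.
\end{corB}

Earlier work on numerical derived invariants has centred on Hodge numbers and the signature; see \cite{PS,Abu}. Hodge numbers account for about $n/2$ independent Chern numbers, whereas $\Ell$ contains about $n^3/144$. Groechenig, Wyss and Ziegler \cite{GWZ} compare the Hodge numbers of dual Abelian fibrations by $p$-adic integration, one fibre at a time. For the elliptic genus, the local terms on the two sides can differ. We write $X$ and $Y$, birationally, as quotients of one variety by two actions of one finite group, and apply the McKay correspondence of \cite{BL2}. The differences between the local terms sit over the cusps of a modular curve, and they cancel because all of these cusps are homologous.

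We do not answer the Question in general. Proposition \ref{prop:fib} attaches to $\Phi$ a fibration whose fibres have numerically trivial canonical class. Outside case (iv), our method needs these fibres to have dimension at most one.

\section{Equivalences which are fibred in genus one curves}

\subsection{Order five}

We begin with an example which shows the mechanism. It is not used in the proofs.

Let $S\to\PP^1$ be the rational elliptic surface with singular fibres $I_1,I_1,I_5,I_5$ and a section $t$ of order five. Translation by $t$ fixes exactly the nodes of the two $I_1$ fibres. By the holomorphic Lefschetz formula, its weights are $\pm1$ modulo $5$ at one node and $\pm2$ at the other. For $k=1,2$, let $X_k$ be the quotient of $S\times\PP^1$ by $\Z/5$, where the generator acts by $kt$ on $S$ and by $e^{2\pi i/5}$ on $\PP^1$. These threefolds are genus one fibrations over $\PP^1\times\PP^1$, and their generic fibres are derived equivalent by \cite{AKW}.

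Over the first nodal fibre, $X_1$ has singularities of type $\frac15(1,1,4)$, while $X_2$ has singularities of type $\frac15(1,2,3)$. These contribute different terms to the orbifold elliptic genus. Over the second nodal fibre the two types are exchanged, and so the totals agree.

\subsection{The fibration attached to a kernel}

Fix an equivalence $\Phi:\D(X)\to\D(Y)$ with kernel $\cP$. Let $\Sigma\subset X\times Y$ be the support of $\cP$, and write $\cP_x=\Phi(\cO_x)$. We use the following facts from \cite[\S6.2]{Huy}. Both projections from $\Sigma$ are surjective with connected fibres. There is an isomorphism
\begin{equation}\label{eq:serre}
\cP\otimes\omega_X\simeq\cP\otimes\omega_Y,
\end{equation}
and so $K_X$ and $K_Y$ are numerically equivalent on $\Sigma$.

The next statement is in the spirit of Toda's work \cite{Toda} on pluricanonical maps.

\begin{prop}\label{prop:fib}
There are dense open sets $X^\circ\subset X$ and $Y^\circ\subset Y$, a smooth affine variety $U$, and smooth projective morphisms $f_X:X^\circ\to U$ and $f_Y:Y^\circ\to U$ with connected fibres of some dimension $d$, such that:
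\begin{enumerate}
\item[(i)] $\Sigma\cap(X^\circ\times Y)=\Sigma\cap(X\times Y^\circ)\subset X^\circ\times_UY^\circ$;
\item[(ii)] $\Phi$ induces an $\cO(U)$-linear equivalence $\D(X^\circ)\simeq\D(Y^\circ)$, and we have $\End(\cP|_{X^\circ\times Y^\circ})=\cO(U)$;
\item[(iii)] the two pullbacks of $K_X$ to the closure of $X^\circ\times_UX^\circ$ in $X\times X$ are numerically equivalent, and likewise for $Y$.
\end{enumerate}
In particular, $c_1^{n-d+1}=0$ on both $X$ and $Y$, and $\pm K_X$ has Iitaka dimension at most $n-d$.
\end{prop}

\begin{proof}
A \emph{chain} is a finite sequence of points, alternately in $X$ and in $Y$, in which neighbours form points of $\Sigma$. Apply the quotient theorem of Campana and Koll\'ar \cite[IV.4.16]{Kol} to the proper family $\Sigma\to Y$ of connected subsets of $X$. It gives a dense open set $X^\circ$ and a proper surjection $f_X:X^\circ\to U$ whose fibre through $x$ consists of all points of $X$ joined to $x$ by a chain.

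Let $Y^\circ$ be the open set of those $y$ with $\Sigma_y\subset X^\circ$. If $\Sigma_y$ meets $X^\circ$, then it lies in one fibre of $f_X$. Hence the image of $\Sigma\cap(X^\circ\times Y)$ in $U\times Y$ is closed, and it maps properly and bijectively onto $Y^\circ$. It is therefore the graph of a proper surjection $f_Y:Y^\circ\to U$ with connected fibres. Shrinking $U$ makes it smooth and affine and makes both maps smooth. This gives (i).

The kernel of $\Phi^{-1}$ also has support $\Sigma$. By (i), the restrictions of the two kernels to $X^\circ\times Y^\circ$ are still inverse to each other. Convolution identifies $\End(\cP|_{X^\circ\times Y^\circ})$ with $\cO(X^\circ)=\cO(U)$, and also with $\cO(Y^\circ)=\cO(U)$. Evaluating at points of $\Sigma$ shows that the two identifications agree. This gives (ii).

Chains are parametrised by countably many projective varieties, and one of these dominates the closure of $X^\circ\times_UX^\circ$. On it, the canonical classes at consecutive points of the chain are numerically equivalent. The same argument applies to $Y$, and (iii) follows.

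Finally, choose a subvariety $M\subset X$ of dimension $n-d$ which dominates $U$. The closure of $X^\circ\times_U(M\cap X^\circ)$ is generically finite over $X$. By (iii), the pullback of $K_X$ to this closure is numerically a pullback from $M$. Thus $c_1(X)^{n-d+1}=0$, and similarly for $Y$. By (iii) again, $K_X$ is numerically trivial on the fibres of $f_X$, which bounds the Iitaka dimensions.
\end{proof}

In cases (i)--(iii) of Theorem A, we therefore have $d\le1$. Write $K=\C(U)$. The generic fibres $X_K$ and $Y_K$ are derived equivalent over $K$.

\subsection{Matching the volume forms}

Part (ii) of the next proposition is known for genus one curves over a field \cite{AKW}. We prove it here because the argument is needed for part (iii).

\begin{prop}\label{prop:genusone}
Suppose that $d\le 1$ and that $X$ and $Y$ are not K-equivalent. After shrinking $U$, the following hold.
\begin{enumerate}
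\item[(i)] The fibres are curves of genus one, and $\Sigma$ contains the closure $\Sigma_0$ of $X^\circ\times_UY^\circ$.
\item[(ii)] Let $J=\Pic^0(Y^\circ/U)$, and let $m$ be the order of $Y_K$ in $H^1(K,J)$. Then $X^\circ\simeq\Pic^k(Y^\circ/U)$ for some $k$ prime to $m$.
\item[(iii)] Let $\mu$ be a volume form on $U$, and let $\eta$ be a nowhere vanishing invariant differential on $J/U$. Let $\Omega_X$ and $\Omega_Y$ be the volume forms $\mu\wedge\eta$ on the $J$-torsors $X^\circ$ and $Y^\circ$. Then the divisors $\dv\Omega_X$ on $X$ and $\dv\Omega_Y$ on $Y$ have the same pullback to the normalisation of $\Sigma_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $d=0$, or that $\Sigma$ does not contain $\Sigma_0$. For general $x$ the support of $\cP_x$ is then finite, so it is a single point. Two nonzero complexes supported at the same point are never orthogonal, so this point determines $x$. Thus $\Sigma$ contains the graph of a birational map. By the negativity lemma this map is a K-equivalence, which we have excluded. So $d=1$, and the fibres have genus one by Proposition \ref{prop:fib}(iii).

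(ii) Let $M\subset X^\circ$ be an irreducible multisection. The restriction of $\Phi(\cO_M)$ to the curve $Y_K$ is indecomposable, so it is a shifted sheaf. By $\cO(U)$-linearity and generic flatness, $\Phi(\cO_{M_u})\simeq\Phi(\cO_M)\otimes f_Y^*\cO_u$ is a shifted sheaf on the fibre $Y_u$, for general $u\in U$. Hence $\cP_x$ is a shifted sheaf on a fibre for a dense set of points $x$. It is simple and its support is the whole fibre, so it is a vector bundle there.

The cohomology sheaves of $\cP|_{X^\circ\times Y^\circ}$ are modules on $X^\circ\times_UY^\circ$, by Proposition \ref{prop:fib}(ii). It follows that, up to shift, $\cP$ is a vector bundle $\cV$ on this fibre product over a dense open subset of $X^\circ$. A simple bundle on a genus one curve is determined by its rank and determinant \cite{At}. So $x\mapsto\det\cV_x$ is generically injective, and it gives an isomorphism $X_K\simeq\Pic^k(Y_K)$ for some $k$. By symmetry, $Y_K\simeq\Pic^{k'}(X_K)$ for some $k'$. Hence the two torsors have the same order, and $k$ is prime to $m$.

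(iii) By Proposition \ref{prop:fib}(ii), the isomorphism \eqref{eq:serre} is given over $U$ by $\Omega_X\mapsto\varepsilon\,\Omega_Y$ for a unit $\varepsilon\in\cO(U)$. We claim that $\varepsilon$ is constant.

An equivalence commutes with Serre functors through a natural isomorphism which preserves the Serre traces \cite[Lemma 1.30]{Huy}. This differs from the isomorphism induced by \eqref{eq:serre} by an automorphism of the identity functor. Such an automorphism acts on all the $\cO_x$ by the same scalar, because of the maps $\cO_X\to\cO_x$. So there is a constant $C$ such that, for $x\in X_u$ and $\xi_i\in T_xX=\Ext^1(\cO_x,\cO_x)$,
\begin{equation}\label{eq:trace}
\Omega_X(\xi_1,\dots,\xi_n)=C\,\varepsilon(u)\Tr_Y\bigl(\Omega_Y\cdot\Phi(\xi_1)\cdots\Phi(\xi_n)\bigr).
\end{equation}
Here $\Phi(\xi_i)$ is the Kodaira--Spencer class of the family $\cP_x$ in the direction $\xi_i$.

Take $x$ general, $\xi_1$ tangent to $X_u$, and $\xi_2,\dots,\xi_n$ tangent to a multisection $M$ which is \'etale over $U$ at $x$. On the \'etale neighbourhood $M\times_UY^\circ$ of $Y_u$, the sheaves $\cP_{x'}$ with $x'\in M$ are the restrictions of the single bundle $\cV$ to the fibres. So for $i\ge2$, the class $\Phi(\xi_i)$ is $\mathrm{id}_\cV$ tensored with the pullback of $df_X(\xi_i)\in\Ext^1(\cO_u,\cO_u)$. The class $\Phi(\xi_1)$ lies in $H^1(Y_u,\mathcal End\,\cV_x)$. By duality for $Y_u\subset Y$, the trace in \eqref{eq:trace} is, up to a universal constant,
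\[
\mu\bigl(df_X(\xi_2),\dots,df_X(\xi_n)\bigr)\cdot\langle\eta,\operatorname{tr}\Phi(\xi_1)\rangle .
\]
Now $\operatorname{tr}\Phi(\xi_1)\in H^1(Y_u,\cO)$ is the derivative of $x\mapsto\det\cV_x$ along $\xi_1$. This map is our identification of $X_u$ with $\Pic^k(Y_u)$. So the trace is a universal constant times $\Omega_X(\xi_1,\dots,\xi_n)$, and $\varepsilon$ is constant.

Take the cohomology sheaf of $\cP$ which extends $\cV$, and pull it back to a resolution of $\Sigma_0$. Let $r$ be its rank. Taking determinants in \eqref{eq:serre} gives an isomorphism $\omega_X^r\simeq\omega_Y^r$ on this resolution which sends $\Omega_X^r$ to $\varepsilon^r\Omega_Y^r$. This proves (iii).
\end{proof}

\section{Comparison of elliptic genera}

\subsection{The orbifold formula}

For $\chi=(\alpha,\beta)\in(\mathbb R/\Z)^2$, set
\begin{align*}
F_\chi(x,z)&=e^{2\pi i\beta z}\,\frac{\theta'(0)\,\theta(x+\alpha+\beta\tau+z)}{\theta(x+\alpha+\beta\tau)\,\theta(z)},\\
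Z_\chi(x)&=\frac{\theta'}{\theta}(x+\alpha+\beta\tau)+2\pi i\beta .
\end{align*}
Then $Z_{-\chi}(-x)=-Z_\chi(x)$ and $F_\chi(x,z)=z^{-1}+Z_\chi(x)+O(z)$. Write $\dot F$ for the derivative of $F$ in its second argument. We need a classical degenerate form of Fay's identity:
\begin{equation}\label{eq:fay}
F_\chi(x,z)F_{\chi'}(x',z)=F_{\chi+\chi'}(x+x',z)\bigl(Z_\chi(x)+Z_{\chi'}(x')\bigr)-\dot F_{\chi+\chi'}(x+x',z).
\end{equation}
Indeed, as functions of $z$ the two sides have the same multipliers and the same polar parts. For general $x+x'$, their difference is a section of a nontrivial line bundle of degree zero, so it vanishes.

Let $(g,h)$ be a commuting pair of finite order which acts trivially on a connected space. Let $L$ be an equivariant line bundle on which $g$ and $h$ act by $e^{2\pi i\alpha}$ and $e^{-2\pi i\beta}$. We call $\chi=(\alpha,\beta)$ the character of $L$. Put $F(L,z)=F_\chi(c_1(L),z)$ and $Z(L)=Z_\chi(c_1(L))$, and
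\[
\hF(L,z)=\begin{cases}F(L,z)&\text{if }\chi\ne0,\\ c_1(L)F(L,z)&\text{if }\chi=0.\end{cases}
\]
Then $\hF(L,z)$ is an invertible power series in $c_1(L)$, and $\hF(\cO,z)=1$. We extend $\hF$ multiplicatively to equivariant vector bundles. An invariant divisor $E$ stands for $\cO(E)$ with its natural linearisation.

Let $\varphi:V\dashrightarrow X$ be dominant and generically finite. We say that $K_V+\Delta$ is \emph{crepant to} $K_X$ if the two have the same pullback to a resolution of $\varphi$. Here $K_X$ and $K_V$ are the divisors of a rational volume form and of its pullback.

\begin{thm}[Borisov--Libgober]\label{thm:BL}
Let a finite group $G$ act faithfully on a smooth projective variety $V$ with $\C(V)^G=\C(X)$. Let $\partial V$ be an invariant simple normal crossings divisor, such that the stabiliser of each point preserves each branch through that point. Suppose that $K_V+\sum(1-a_E)E$ is crepant to $K_X$, where $E$ runs over the components of $\partial V$. Then
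\[
\Ell(X)=\frac1{|G|}\sum_{gh=hg}\int_{V^{g,h}}\hF\bigl(T_V(-\log\partial V),z\bigr)\prod_E\hF(E,a_Ez).
\]
On each component of $V^{g,h}$, the product is over those $E$ which meet it.
\end{thm}

\begin{proof}
The pair is Kawamata log terminal because $X$ is smooth, and its quotient by $G$ is crepant birational to $(X,0)$. By \cite[Theorem 5.3]{BL2}, $\Ell(X)$ is the orbifold elliptic genus of the pair. In \cite[Definition 3.2]{BL2}, replace $z$ by $-z$ and drop the overall factor $(\theta(z)/\theta'(0))^n$. The integrand becomes $\hF(T_V,z)\prod\hF(E,a_Ez)/\hF(E,z)$. Now use the relation $[T_V]=[T_V(-\log\partial V)]+\sum([\cO(E)]-[\cO])$.
\end{proof}

\subsection{A common model}

We now work in the situation of Proposition \ref{prop:genusone}. Changing $k$ modulo $m$, we may assume that it is prime to $6m$. Put $N=2m$, and lift the class of $Y_K$ to $H^1(K,J[N])$. After shrinking $U$, we obtain a connected \'etale Galois cover $B^\circ\to U$ with group $G$, over which $J[2N]$ is constant, and a cocycle $c:G\to J[N]$. The varieties $Y^\circ$ and $X^\circ$ are the quotients of $J\times_UB^\circ$ by the actions
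\begin{equation}\label{eq:actions}
x\mapsto g(x)+c_g\qquad\text{and}\qquad x\mapsto g(x)+kc_g,
\end{equation}
respectively. The zero section gives maps $\sigma_Y:B^\circ\to Y$ and $\sigma_X:B^\circ\to X$.

Let $S\to\mathcal M$ be the elliptic modular surface of level $2N$ over the compact modular curve \cite{Shi}. Both $\SL_2(\Z/2N)$ and the torsion translations act on $S$. Near a cusp $p$, the surface is the Tate curve $\C^*/q^{2N\Z}$, with coordinate $w\in\C^*$, and the fibre $S_p$ is a $2N$-gon. In these coordinates:
\begin{itemize}
\item $\C^*$ acts by translations;
\item unipotent elements fixing $p$ act by $(w,q)\mapsto(w,\zeta q)$, with $\zeta^{2N}=1$;
\item the torsion section $w=\zeta q^b$ meets the component numbered $b\in\Z/2N$.
\end{itemize}
Let $J_p\subset J[N]$ be the subgroup of sections with $b=0$. The value of $w$ defines an injection $\psi_p:J_p\to\C^*$, which is canonical up to inversion. Let $S^+$ be the sum of the even-numbered components of all the singular fibres. It is preserved by $\SL_2(\Z/2N)$ and by $J[N]$.

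A level structure gives a homomorphism $\rho:G\to\SL_2(\Z/2N)$ and an equivariant map $j:B^\circ\to\mathcal M$, with $J\times_UB^\circ=B^\circ\times_{\mathcal M}S$. By equivariant resolution, choose a smooth projective $G$-compactification $B$ of $B^\circ$ to which $j$, $\sigma_X$ and $\sigma_Y$ extend. We may assume that the boundary $D=\sum D_l$ has simple normal crossings, and that each $D_l$ is a $G$-orbit of disjoint components.

\begin{lem}\label{lem:model}
The family $J\times_UB^\circ\to B^\circ$ extends to $\pi:V\to B$, with $V$ smooth and projective, such that:
\begin{enumerate}
\item[(i)] the actions of $G$, of $-1$ and of $J[N]$ extend to $V$;
\item[(ii)] $\partial V=\pi^*D$ is a reduced simple normal crossings divisor, and stabilisers in the group generated by these actions preserve its branches;
\item[(iii)] for the Hodge line bundle $\lambda$ on $B$, there is an equivariant exact sequence
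\[
0\to\pi^*\lambda^{-1}\to T_V(-\log\partial V)\to\pi^*T_B(-\log D)\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard resolution of a family of nodes. Choose divisors
\[
0=A_0<A_1<\dots<A_s=j^*(\text{cusps}),\qquad A_i-A_{i-1}=D_{l(i)}.
\]
Let $V$ be the blow-up of $B\times_{\mathcal M}S$ in the product of the ideals $\cO(-S^+)+\cO(-A_i)$. These ideals are invariant, which gives (i).

Away from the nodes of the fibres, the ideals are principal. Near a node, write the family as $uv=b_s$, where $u$ defines $S^+$ and $b_i$ defines $A_i$. The blow-up is covered by the charts
\begin{equation}\label{eq:charts}
u_i=u/b_{i-1},\qquad v_i=b_i/u,\qquad u_iv_i=b_i/b_{i-1}\qquad(1\le i\le s).
\end{equation}
Since $b_i/b_{i-1}$ is a unit or a boundary coordinate, $V$ is smooth and $\pi^*D$ is reduced with normal crossings. The pullback of $S^+$ has different multiplicities along $u_i=0$ and $v_i=0$. So these two branches lie on different components of $\pi^*D$ and cannot be exchanged. This proves (ii). The relative logarithmic forms are generated by $du_i/u_i=du/u$, so they are pulled back from $S$. This proves (iii).
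\end{proof}

\begin{lem}\label{lem:crepant}
There are integers $a_l$ such that $K_V+\sum(1-a_l)\pi^*D_l$ is crepant both to $K_X$ and to $K_Y$.
\end{lem}

\begin{proof}
Let $V'\to V$ resolve the quotient maps $\varphi_X$ and $\varphi_Y$. The three maps
\[
(\varphi_X,\sigma_Y\pi),\qquad(\sigma_X\pi,\sigma_Y\pi),\qquad(\sigma_X\pi,\varphi_Y)
\]
send $V'$ into $\Sigma_0$. They send its generic point into the smooth part $X^\circ\times_UY^\circ$, so they lift to the normalisation. Proposition \ref{prop:genusone}(iii) gives
\[
\varphi_X^*\dv\Omega_X=\pi^*\sigma_Y^*\dv\Omega_Y=\pi^*\sigma_X^*\dv\Omega_X=\varphi_Y^*\dv\Omega_Y.
\]
Both $\Omega_X$ and $\Omega_Y$ pull back to the form $\mu\wedge\eta$ on $V$. Since $\omega_V=\pi^*(\omega_B\otimes\lambda)$, the divisor of this form is a pullback from $B$. Hence
\[
\Delta=\pi^*\sigma_X^*\dv\Omega_X-\dv(\mu\wedge\eta)
\]
is the pullback of a divisor supported on $D$, and $K_V+\Delta$ is crepant to both $K_X$ and $K_Y$. This property determines $\Delta$, so $\Delta$ is $G$-invariant.
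\end{proof}

\subsection{Summing over the cusps}

Fix a commuting pair $(g,h)$ in $G$. Let $H=\langle g,h\rangle$, and let $W$ be a component of $B^H$. Using the first action in \eqref{eq:actions}, let $V_W^H$ be the part of the fixed locus lying over $W$, and define
\[
\Xi_c(W)=\pi_*\Bigl(\prod_E\hF(E,a_Ez)\cap[V^H_W]\Bigr).
\]
Here $a_E=a_l$ if $E$ lies over $D_l$. We regard $\Xi_c(W)$ as a cohomology class on $W$ which depends on $z$ and $\tau$. Theorem \ref{thm:BL} and the two lemmas give
\begin{equation}\label{eq:ell}
\Ell(Y)=\frac1{|G|}\sum_{gh=hg}\ \sum_W\int_W\hF\bigl(T_B(-\log D)\oplus\lambda^{-1},z\bigr)\,\Xi_c(W).
\end{equation}
Translations act trivially on $\lambda$. So $\Ell(X)$ is given by the same expression, with $\Xi_{kc}(W)$ in place of $\Xi_c(W)$.

\begin{prop}\label{prop:key}
We have $\Xi_c(W)=\Xi_{kc}(W)$ for all $g$, $h$ and $W$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to unipotent monodromy.} Suppose that $kc=\pm c$ in $H^1(H,J[N])$. Then the two actions of $H$ are conjugate by an automorphism $x\mapsto\pm x+t$ of $V$ over $B$, and there is nothing to prove.

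Choose a point of $j(W)$, which is not a cusp if this is possible. Lift it to the upper half plane or to $\PP^1(\Q)$. Each element of $\rho(H)$ is the reduction of a matrix $\gamma\in\SL_2(\Z)$ fixing the lift, and such a matrix has $|\operatorname{tr}\gamma|\le2$. Since $H$ is Abelian, $\gamma-1$ annihilates $H^1(H,J[N])$. Hence so does
\[
(\gamma^{-1}-1)(\gamma-1)=2-\operatorname{tr}\gamma.
\]
If $\operatorname{tr}\gamma\ne2$, this integer is $1$, $2$, $3$ or $4$. As $k$ is prime to $6$, we get $kc=\pm c$ in cohomology.

We may therefore assume that all these matrices are unipotent. Two cases remain:
\begin{enumerate}
\item[(a)] $j(W)$ is a cusp;
\item[(b)] $j(W)$ is not a cusp, $\rho(H)=1$, and $c:H\to J[N]$ is a nonzero homomorphism.
\end{enumerate}
In both cases, $V_W^H$ lies over the cusps. If $c(H)\not\subset J_p$, then some element of $H$ rotates the polygon $S_p$, and there are no fixed points over $p$. If $c(H)\subset J_p$, then $H$ preserves every component of $S_p$, and we call $p$ \emph{active}. The active cusps are the same for $c$ and for $kc$.

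\emph{Step 2: the contribution of a node.} Let $p$ be an active cusp, and let $\nu$ be a node of $S_p$. Let $L_\nu$ be the fibre of $\cO(S^+)$ at $\nu$. Write $A_{p,i}$ for the part of $A_i$ lying over $p$, and put $D_{p,i}=A_{p,i}-A_{p,i-1}$. Thus $A_{p,s}=j^*p$.

By \eqref{eq:charts}, the nodes of the fibres of $\pi$ which lie over $\nu$ form disjoint subvarieties $V_{\nu,i}=\{u_i=v_i=0\}\simeq D_{p,i}$. The normal bundle of $V_{\nu,i}$ is the sum of the line bundles of the two branches through it, namely
\[
L_i'=L_\nu\otimes\cO(-A_{p,i-1}),\qquad L_i''=L_\nu^{-1}\otimes\cO(A_{p,i}).
\]
For $l\ne l(i)$, the divisor $\pi^*D_l$ is smooth near $V_{\nu,i}$. Put $R=\prod_l\hF(D_l,a_lz)$ on $W$, and $z_i=a_{l(i)}z$. On $V_{\nu,i}\cap V^H_W\simeq D_{p,i}\cap W$ we then have
\[
\prod_E\hF(E,a_Ez)=R\cdot\frac{\hF(L'_i,z_i)\,\hF(L''_i,z_i)}{\hF(D_{p,i},z_i)}.
\]

The normal bundle of this locus in $V_W^H$ is the $H$-invariant part of $L_i'\oplus L_i''$. It will be zero in case (b), and it will have an invertible $\C^*$-equivariant Euler class in case (a). Dividing by its Euler class replaces $\hF$ by $F$ in the numerator.

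If $\cO(D_{p,i})$ has nonzero character on $W$, then $W\subset D_{p,i}$. Otherwise $W$ is transverse to $D_{p,i}$. In either case, restricting to $D_{p,i}\cap W$ and pushing forward to $W$ is multiplication by $\hF(D_{p,i},z_i)/F(D_{p,i},z_i)$. So, by \eqref{eq:fay}, the contribution of $V_{\nu,i}$ is
\[
R\,\frac{F(L_i',z_i)F(L_i'',z_i)}{F(D_{p,i},z_i)}
=R\Bigl(Z(L_i')+Z(L_i'')-\frac{\dot F}{F}(D_{p,i},z_i)\Bigr).
\]
We have $L''_i=(L'_{i+1})^{-1}$ on $W$, and $Z$ is odd. The sum over $i$ therefore telescopes to
\begin{equation}\label{eq:node}
R\Bigl(Z(L_\nu)+Z\bigl(L_\nu^{-1}\otimes j^*\cO(p)\bigr)-Q_p\Bigr),
\qquad Q_p=\sum_i\frac{\dot F}{F}(D_{p,i},z_i).
\end{equation}
The function $\dot F_\chi/F_\chi$ is regular at $x=0$, so $Q_p$ is a cohomology class on $W$. Neither $R$ nor $Q_p$ depends on $c$.

\emph{Step 3: case (a).} We may assume that the cusp $p=j(W)$ is active. The translation action of $\C^*$ near $S_p$ commutes with $H$. It preserves the ideals which we blew up, so it lifts to a neighbourhood of $\pi^{-1}(W)$ in $V$. Its fixed points in the compact manifold $V^H_W$ are the nodes of the fibres. By the Atiyah--Bott localisation formula, the $\C^*$-equivariant version of $\Xi_c(W)$ is the sum of \eqref{eq:node} over the $2N$ nodes $\nu$, where all Chern classes are now $\C^*$-equivariant.

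Since $j$ is constant on $W$, the bundles $L_\nu$ and $L_\nu^{-1}\otimes j^*\cO(p)$ are constant. They are the tangent lines at $\nu$ to the two components of $S_p$ through $\nu$. On each component of $S_p$, the tangent lines at its two nodes are inverse representations of $H\times\C^*$. So the terms involving $Z$ cancel in pairs, and
\[
\Xi_c(W)=-2N\,R\,Q_p=\Xi_{kc}(W).
\]

\emph{Step 4: case (b).} Now $W$ lies in no $D_{p,i}$, so all the $\cO(A_{p,i})$ have character zero on $W$. Over an active cusp $p$, the group $H$ acts on each component of each fibre over $W$ through the nontrivial character $\psi_p\circ c$ or its inverse. So $V_W^H$ consists exactly of the nodes, and \eqref{eq:node} applies without localisation.

Let $\chi_p(c)\in(\mathbb R/\Z)^2$ correspond to $\psi_p\circ c$. Then $L_\nu$ is constant, with character $\pm\chi_p(c)$. The class $e=c_1(j^*\cO(p))$ is the pullback of the class of a point of $\mathcal M$. It is independent of $p$, and $e^2=0$. Since $Z'_\chi(0)$ is an even function of $\chi$, we obtain
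\begin{equation}\label{eq:cusps}
\Xi_c(W)=2N\,R\,\Bigl(e\sum_{p\text{ active}}Z'_{\chi_p(c)}(0)-\sum_{p\text{ active}}Q_p\Bigr).
\end{equation}

If some cusp is active, then $c(H)$ is cyclic. Choose a basis of $J[2N]$ whose first vector generates a subgroup containing $c(H)$. In this basis, let $\gamma=\operatorname{diag}(k,k^{-1})\in\SL_2(\Z/2N)$. The automorphism of $S$ which acts by $\gamma$ on the torsion sections permutes the active cusps and carries $c|_H$ to $kc|_H$. Hence
\[
\chi_{\gamma p}(kc)=\pm\chi_p(c).
\]
So replacing $c$ by $kc$ permutes the terms of the first sum in \eqref{eq:cusps}, and leaves the second sum unchanged.
\end{proof}

\begin{proof}[Proof of Theorem A]
K-equivalent varieties are C-equivalent, so assume that $X$ and $Y$ are not K-equivalent. In cases (i)--(iii) we have $d\le1$, and Proposition \ref{prop:genusone} applies. Then \eqref{eq:ell} and Proposition \ref{prop:key} give $\Ell(X)=\Ell(Y)$.

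In case (iv) we have $d\ge1$, by Proposition \ref{prop:genusone}(i). The Albanese dimension is a derived invariant in nonnegative Kodaira dimension \cite{Lom}, so $Y$ also has maximal Albanese dimension. By symmetry, it is enough to show that $\Ell(X)=0$.

A general fibre of $f_X$ has numerically trivial canonical class and maximal Albanese dimension, so it is an Abelian variety. Its first homology injects into that of $\operatorname{Alb}(X)$. Hence $X_K$ is a torsor under a constant Abelian variety $A$ of dimension $d$. As before, $X$ is birational to $V/G$, where now $V=A\times B$ and $G$ acts on $A$ by translations. We choose $B$ and $D$ so that the zero section gives a morphism $\sigma_X:B\to X$.

Let $\Omega$ be a volume form on $X^\circ$, and let $V'\to V$ resolve the quotient map $\varphi_X$. By Proposition \ref{prop:fib}(iii), the divisor $\varphi_X^*\dv\Omega-\pi^*\sigma_X^*\dv\Omega$ is numerically trivial on $V'$. By the negativity lemma, it is the pullback of a divisor on $V$, which is supported on $A\times D$. Thus $K_V+\Delta$ is crepant to $K_X$ for a divisor $\Delta$ pulled back from $B$. In Theorem \ref{thm:BL}, every fixed component has the form $A\times W$, and the integrand is pulled back from $W$. So every integral vanishes.
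\end{proof}

\subsection{Invariant Chern numbers}

\begin{proof}[Proof of Corollary B]
One direction of the first statement is Theorem A. For the other, let $\Theta$ be a combination of Chern numbers which agrees on all the pairs in Theorem A. By Totaro's theorem, it is enough to show that $\Theta$ agrees on the two sides of a classical flop $X_1\to\overline X\leftarrow X_2$ of projective varieties.

Let $L$ be ample on $\overline X$. Take the double covers of $X_1$ and $X_2$ branched over a general member of $|2aL|$. For $a\gg0$ they are of general type. They are again related by a family of Atiyah flops, so they are D-equivalent \cite[Theorem C]{VdB}. Thus $\Theta$ agrees on them. The value of $\Theta$ on the cover of $X_i$ is a polynomial in $a$ with constant term $2\Theta(X_i)$. Hence $\Theta(X_1)=\Theta(X_2)$.

For the second statement, note that flops preserve the polynomial $a\mapsto\chi(X,\omega_X^a)$. So $c_1^n$ and $c_1^{n-2}c_2$ factor through $\Ell$, and the proof of Theorem A settles the case $d\le1$. By Proposition \ref{prop:fib}, we have $c_1^n=0$ on both sides when $d\ge1$, and $c_1^{n-2}=0$ on both sides when $d\ge3$.

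It remains to compare $c_1^{n-2}c_2$ when $d=2$. Choose a subvariety $M\subset\Sigma$ which is generically finite over $U$, of degree $\delta$. Compute on the closure of $X^\circ\times_UM$, using Proposition \ref{prop:fib}(iii). This gives
\[
\delta\,K_X^{n-2}c_2(X)=(K_X^{n-2}\cdot M)\,\chi_{\mathrm{top}}(X_u),
\]
and the same formula holds for $Y$. The classes $K_X$ and $K_Y$ are numerically equivalent on $M$. The generic fibres are derived equivalent, so they have the same Hochschild homology and hence the same Euler number. The two right-hand sides are therefore equal.
\end{proof}

\end{document}
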